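\documentclass[10pt,conference]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theo}{\indent Theorem}
\newtheorem{lemm}[theo]{\indent Lemma}

\newcommand{\capacity}{\mathsf{cap}}
\newcommand{\size}[1]{\left|#1\right|}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Ais}{\mathsf{A}}
\newcommand{\Bis}{\mathsf{B}}
\newcommand{\Dis}{\mathsf{D}}
\newcommand{\Tis}{\mathsf{T}}
\newcommand{\pis}{\Lambda}
\newcommand{\integers}{\mathbb{Z}}
\newcommand{\calS}{\mathbb{S}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\kk}{^{\langle k \rangle}}

\begin{document}

\title{A Short Proof of the Concave Programming Upper Bound on the Capacity of 2-D Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tal and Roth showed that the capacity of a 2-D constraint is at most the value of a concave program, whose variables are the probabilities of the configurations on a small patch. Their proof rests on the existence of a stationary distribution of maximal entropy, which they obtain from ergodic theory. We prove the theorem, in its full generality, without constructing such a distribution.

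The proof takes a uniformly random valid square, surrounds it with blanks, and looks at it through a randomly placed patch. The linear equations of the program then hold exactly, by counting. The entropy bound follows from the chain rule, averaged over the shifts of the scanning order.
\end{abstract}

\section{Introduction}
Fix a finite alphabet $\Sigma$, and two directed graphs on a common finite set of vertices labeled by $\Sigma$. Consider the finite rectangular arrays of vertices whose rows are paths in the first graph and whose columns are paths in the second. The corresponding arrays of labels form a \emph{two-dimensional (2-D) constraint} $\calS$. Writing $\calS_M$ for the set of its $M \times M$ members, the \emph{capacity} of the constraint is
\begin{equation}
\label{eq:capacity}
\capacity(\calS) = \lim_{M \to \infty} \frac{1}{M^2} \log_2 \size{\calS_M} \; .
\end{equation}
We assume that no $\calS_M$ is empty, as otherwise there is nothing to bound.

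The main theorem of Tal and Roth \cite[Theorem~7]{TalRoth} bounds $\capacity(\calS)$ by the value of a finite concave program (Figure~\ref{fig:program} below). Their proof has three parts. The first produces stationary random squares whose entropy per symbol tends to $\capacity(\calS)$. To get them, one passes to configurations on the whole plane, shows through K\"onig's lemma that the capacity is unchanged, approximates by constraints of finite type, and invokes a theorem on measures of maximal entropy \cite{BurtonSteif}. The second part bounds the entropy of these squares by the chain rule, with a separate estimate at the boundary. The third modifies their distribution so that it has the symmetries of $\calS$.

In this paper, we dispense with the first and third parts, and with the boundary estimate in the second. The point is that the chain rule step does not need stationarity, provided that it is averaged over the shifts of the scanning order. It can therefore be applied to the uniform distribution on $\calS_M$, which already has the right entropy and all the symmetries.

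The ingredients have the following origins. The program and the use of the chain rule are from \cite{TalRoth}. The chain rule also underlies the free energy bound of Poulin and Hastings \cite{PoulinHastings}, who keep one marginal per site and pass to a single marginal by assuming translation symmetry. Averaging a distribution over shifts is classical: it is used in Misiurewicz's proof of the variational principle \cite{Misiurewicz}, by Hochman and Meyerovitch \cite{HochmanMeyerovitch}, and in the analysis of bit-stuffing \cite{Halevy}, \cite{TalRothStuffing}. Averaging the chain rule over orders goes back to Kieffer \cite{Kieffer}, for stationary measures; see also \cite[\S 3]{AMR}. One could shorten the first part of the proof in \cite{TalRoth} by following \cite{Misiurewicz}. That would still leave two entropy arguments, one to build a stationary measure and one to use it. Our contribution is to get by with a single finite inequality and a count, neither of which has an error term.

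The paper is organized as follows. Section~\ref{sec:notation} contains the definitions. In Section~\ref{sec:preliminary}, we introduce a random patch and bound $\size{\calS_M}$ in terms of it. In Section~\ref{sec:linear}, we show that its distribution satisfies the linear equations. Section~\ref{sec:upperBound} states the program and deduces the theorem. Section~\ref{sec:asymptotics}, which is not needed for that theorem, adds a short proof that the bound is asymptotically tight.

The only properties of $\calS$ that we use are its closure under shifts and under restriction to sub-rectangles.

\section{Notation}
\label{sec:notation}

\subsection{Configurations and symmetries}
A \emph{configuration} $w = (w_t)_{t \in \Ais}$ assigns a symbol to each point of an index set $\Ais \subseteq \integers^2$. Its restriction to $\Ais' \subseteq \Ais$ is $w[\Ais']$. Its \emph{shift} by $u \in \integers^2$ has index set $u + \Ais$ and is given by $\sigma_u(w)_{u+t} = w_t$. Put
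\[
\Bis_{M,N} = \set{0,\ldots,M{-}1} \times \set{0,\ldots,N{-}1}
\]
and $\Bis_M = \Bis_{M,M}$. For a rectangle $\Ais$, let $\calS[\Ais]$ be the set of members of $\calS$ with index set $\Ais$; thus $\calS_M = \calS[\Bis_M]$. Positive integers $r$ and $s$ are fixed throughout, and $\pis = \Bis_{r,s}$ is called the \emph{patch}.

The two \emph{reflections} and the \emph{transposition} of a configuration move its entry at $(i,j)$ to $(-i,j)$, $(i,-j)$, and $(j,i)$, respectively. When $\Sigma = \set{0,1}$, \emph{complementation} exchanges $0$ and $1$. We call $\calS$ \emph{invariant} under one of these four maps if, for every $M$, the map followed by a suitable shift permutes $\calS_M$.

\subsection{Scans}
A \emph{scan} consists of a strict total order $\prec$ on $\integers^2$, a coloring $f : \integers^2 \to \set{1,\ldots,c}$, and, for each color $\gamma$, a point $a_\gamma \in \pis$ and a set $\Psi_\gamma \subseteq \pis$. These are subject to the two conditions of \cite[\S III]{TalRoth}. First, for each color $\gamma$,
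\begin{equation}
\label{eq:density}
\lim_{N \to \infty} \frac{\size{\set{u \in \Bis_N : f(u) = \gamma}}}{N^2} = \frac{1}{c} \; .
\end{equation}
Second, whenever $f(u) = \gamma$,
\begin{equation}
\label{eq:past}
\Psi_\gamma = \set{t \in \pis : u - a_\gamma + t \prec u} \; .
\end{equation}
That is, if the patch is placed with $a_\gamma$ on top of $u$, then $\Psi_\gamma$ is the part of it that precedes $u$.\footnote{This is the condition as it is explained in words in \cite{TalRoth}. In the accompanying formula there, the sign of the shift is reversed.} Neither $\prec$ nor $f$ is assumed to be periodic.

\textbf{Running Example:} The ``skip'' order of \cite{TalRoth} goes row by row. In each row it visits the even columns (color~1) from left to right, and then the odd columns (color~2). For $r=1$ and $s=3$ we may take $a_1 = (0,2)$, $\Psi_1 = \set{(0,0)}$ and $a_2 = (0,1)$, $\Psi_2 = \set{(0,0),(0,2)}$.

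\subsection{Entropy}
Shannon entropy, in bits, is denoted by $H$. We use the chain rule, $H(Y_1,\ldots,Y_n) = \sum_i H(Y_i \mid Y_1,\ldots,Y_{i-1})$, and the fact that conditioning reduces entropy, $H(Y \mid Z,Z') \leq H(Y \mid Z)$; see \cite[Chapter~2]{CoverThomas}.

Given a scan and a random configuration $X$ on $\pis$, over any finite alphabet, put
\begin{equation}
\label{eq:F}
F(X) = \frac{1}{c} \sum_{\gamma=1}^c H(X_{a_\gamma} \mid X[\Psi_\gamma]) \; .
\end{equation}
Each summand equals $H(X[\set{a_\gamma} \cup \Psi_\gamma]) - H(X[\Psi_\gamma])$, so $F(X)$ is a continuous function of the distribution of $X$.

\section{A preliminary bound on $\size{\calS_M}$}
\label{sec:preliminary}
Fix $M$. Let $W$ be uniform on $\calS_M$, and extend it to $\integers^2$ by writing a blank symbol $* \notin \Sigma$ everywhere outside $\Bis_M$. Let $U$ be independent of $W$ and uniform on
\[
\Dis = \set{u \in \integers^2 : (u + \pis) \cap \Bis_M \neq \emptyset} \; ,
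\]
a set of size $(M+r-1)(M+s-1)$. Our random patch $X = X^{(M)}$ is given by
\[
X_t = W_{U+t} \; , \quad t \in \pis \; .
\]

\begin{lemm}
\label{lemm:entropy}
For every scan,
\[
\log_2 \size{\calS_M} \leq \size{\Dis} \cdot F(X) \; .
\]
\end{lemm}

\begin{IEEEproof}
Write $h_\gamma(u) = H(W_u \mid W[u - a_\gamma + \Psi_\gamma])$. Fix $v \in \integers^2$, and list the points of $\Bis_M$ so that $u'$ comes before $u$ when $u' + v \prec u + v$. If $\gamma = f(u+v)$, then by (\ref{eq:past}) each point of $u - a_\gamma + \Psi_\gamma$ either comes before $u$ in the list or lies outside $\Bis_M$, where $W$ is constant. Since conditioning reduces entropy, the chain rule gives
\[
\log_2 \size{\calS_M} = H(W) \leq \sum_{u \in \Bis_M} h_{f(u+v)}(u) \; .
\]
Average this over $v \in \Bis_N$ and let $N \to \infty$. For each fixed $u$, the sets $u + \Bis_N$ and $\Bis_N$ differ in $O(N)$ points, so by (\ref{eq:density}) the fraction of $v$ with $f(u+v) = \gamma$ tends to $1/c$. Hence,
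\begin{equation}
\label{eq:averaged}
\log_2 \size{\calS_M} \leq \frac{1}{c} \sum_{\gamma=1}^c \sum_{u \in \Bis_M} h_\gamma(u) \; .
\end{equation}
Finally, $\Bis_M \subseteq \Dis + a_\gamma$, and so
\begin{align*}
\sum_{u \in \Bis_M} h_\gamma(u)
& \leq \sum_{u \in \Dis} H(W_{u + a_\gamma} \mid W[u + \Psi_\gamma]) \\
& = \size{\Dis} \cdot H(X_{a_\gamma} \mid X[\Psi_\gamma], U) \\
& \leq \size{\Dis} \cdot H(X_{a_\gamma} \mid X[\Psi_\gamma]) \; .
\end{align*}
Substituting this into (\ref{eq:averaged}) proves the lemma.
\end{IEEEproof}

\textbf{Running Example:} With $v = (0,0)$, the chain rule charges $h_1$ in the even columns and $h_2$ in the odd ones. This alone would not do, since $W$ may have different statistics on the two kinds of columns. The shift $v = (0,1)$ exchanges their roles, and the average of the two inequalities is (\ref{eq:averaged}).

\section{Linear requirements}
\label{sec:linear}
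One lemma covers shifts and symmetries alike. We keep $M$ and $X$ as above.

\begin{lemm}
\label{lemm:linear}
Let $y$ and $y'$ be configurations over $\Sigma$ with index sets $\Ais, \Ais' \subseteq \pis$. Suppose that $y'$ is a shift of $g(y)$, where $g$ is the identity or a map under which $\calS$ is invariant. Then,
\[
\Prob(X[\Ais] = y) = \Prob(X[\Ais'] = y') \; .
\]
\end{lemm}

\begin{IEEEproof}
We may assume that $\Ais \neq \emptyset$. Let $n(y)$ count the occurrences of $y$ in members of $\calS_M$, that is, the pairs $(w,u) \in \calS_M \times \integers^2$ such that $\sigma_u(y)$ is a restriction of $w$. Every such pair has $u \in \Dis$. As $y$ contains no blank, these pairs are exactly the values of $(W,U)$ for which $X[\Ais] = y$. Thus,
\[
\Prob(X[\Ais] = y) = \frac{n(y)}{\size{\calS_M} \cdot \size{\Dis}} \; ,
\]
and likewise for $y'$. Now, $y$ occurs in $w$ as many times as $y'$ occurs in $g(w)$, and $g$ permutes $\calS_M$ up to a shift. So, $n(y) = n(y')$.
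\end{IEEEproof}

\section{The upper bound on $\capacity(\calS)$}
\label{sec:upperBound}
Take any $\ell$ scans, and let $F\kk$ be the function (\ref{eq:F}) of the $k$th one. Take also weights $\rho\kk \geq 0$ that sum to $1$. Figure~\ref{fig:program} gives the program of \cite[Figure~3]{TalRoth} in our notation. Its feasible set is compact and its objective is continuous. The objective is also concave, since revealing which component of a mixture was chosen can only reduce a conditional entropy; this matters for computation, but not for the proof.

\begin{figure}[t]
\hrule
\vspace{1.5ex}
\noindent maximize
\[
\sum_{k=1}^\ell \rho\kk F\kk(\bar{X})
\]
over $(\bar{p}_x)_{x \in \calS[\pis]}$, where $\bar{X}$ equals $x$ with probability $\bar{p}_x$. For a configuration $y$ with index set $\Ais \subseteq \pis$, write
\[
\bar{p}(y) = \sum_{x \in \calS[\pis] \,:\, x[\Ais] = y} \bar{p}_x \; .
\]
The requirements are:

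\smallskip
\noindent (i) $\sum_x \bar{p}_x = 1$.

\smallskip
\noindent (ii) $\bar{p}_x \geq 0$ for $x \in \calS[\pis]$.

\smallskip
\noindent (iii) $\bar{p}(y) = \bar{p}(\sigma_{(1,0)}(y))$ for $y \in \calS[\Bis_{r-1,s}]$.

\smallskip
\noindent (iv) $\bar{p}(y) = \bar{p}(\sigma_{(0,1)}(y))$ for $y \in \calS[\Bis_{r,s-1}]$.

\smallskip
\noindent (v) If $\calS$ is invariant under the reflections, then $\bar{p}(x) = \bar{p}(x')$ whenever $x \in \calS[\pis]$ and $x'$ is $x$ with the order of its rows, or of its columns, reversed. If $\calS$ is invariant under complementation, the same holds with $x'$ the complement of $x$.

\smallskip
\noindent (vi) If $\calS$ is invariant under transposition, then $\bar{p}(y) = \bar{p}(y')$ whenever $y \in \calS[\Bis_{\min(r,s)}]$ and $y'$ is its transpose.
\vspace{1.5ex}
\hrule
\caption{The program of Tal and Roth. Requirement (iii) is void if $r=1$, and (iv) is void if $s=1$.}
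\label{fig:program}
\end{figure}

\begin{theo}[Tal and Roth]
\label{theo:main}
The program in Figure~\ref{fig:program} is feasible, and its value is at least $\capacity(\calS)$.
\end{theo}

\begin{IEEEproof}
All the $X^{(M)}$ take values in the finite set $(\Sigma \cup \set{*})^\pis$. So, along a subsequence of values of $M$, their distributions converge to that of some $\bar{X}$.

We have $X^{(M)} \in \calS[\pis]$ whenever $U + \pis \subseteq \Bis_M$. For $M \geq r,s$, this event has probability
\[
\frac{(M-r+1)(M-s+1)}{(M+r-1)(M+s-1)} \; ,
\]
which tends to $1$. Hence, $\bar{X}$ takes values in $\calS[\pis]$, and its distribution satisfies (i) and (ii). Each equation in (iii)--(vi) is the limit of an instance of Lemma~\ref{lemm:linear}.

Since $\size{\Dis}/M^2 \to 1$, Lemma~\ref{lemm:entropy} and (\ref{eq:capacity}) give, by continuity,
\[
\capacity(\calS) \leq F\kk(\bar{X}) \; , \quad 1 \leq k \leq \ell \; .
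\]
Multiply by $\rho\kk$ and sum over $k$.
\end{IEEEproof}

\section{Asymptotic tightness}
\label{sec:asymptotics}
Consider a single scan with one color, in which $\prec$ is the lexicographic (row by row) order and $a_1 = (r-1,t)$ for an integer $0 \leq t < s$. Let $\mu(r,s,t)$ be the value of the resulting program. Tal and Roth show that $\mu(r,s,t)$ approaches $\capacity(\calS)$ as the patch grows around $a_1$ \cite[Theorem~9]{TalRoth}, by way of stripes and 1-D constraints of finite memory. The standard chain rule computation for stationary measures (see \cite[\S 3]{AMR}) gives this directly, because it can be carried out inside the patch.

\begin{theo}
\label{theo:tight}
If $r \geq n \geq 1$ and $n-1 \leq t \leq s-n$, then
\[
\capacity(\calS) \leq \mu(r,s,t) \leq \frac{1}{n^2} \log_2 \size{\calS_n} \; .
\]
\end{theo}

\begin{IEEEproof}
The left inequality is Theorem~\ref{theo:main}. For the right one, let $\bar{X}$ be feasible. Any two shifts of a set that both lie in $\pis$ are joined by unit shifts within $\pis$. So, by (iii) and (iv), the restrictions of $\bar{X}$ to them have the same distribution, up to the shift.

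For $u \in \Bis_n$, let $\Tis_u$ be the set of points of $\Bis_n$ that precede $u$. The conditions on $r$ and $t$ give $\Bis_n \subseteq \pis$ and $a_1 - u + \Tis_u \subseteq \Psi_1$. Therefore,
\[
F(\bar{X}) \leq H(\bar{X}_{a_1} \mid \bar{X}[a_1 - u + \Tis_u]) = H(\bar{X}_u \mid \bar{X}[\Tis_u]) \; .
\]
Summing over $u$ yields $n^2 F(\bar{X}) \leq H(\bar{X}[\Bis_n]) \leq \log_2 \size{\calS_n}$.
\end{IEEEproof}

By (\ref{eq:capacity}), taking $n$ large recovers \cite[Theorem~9]{TalRoth}, with the thresholds there equal to $r_0 = n$, $s_0 = 2n-1$, and $t_0 = n-1$.

\end{document}
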